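# Generalised hyperbolicity in space-times with crossing cosmic strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An event at which thin straight cosmic strings of small deficit angle cross is shown to be no obstruction to the evolution of a scalar field. The wave equation has a unique $H^1$ solution through the crossing for all data in $H^1\times L^2$, and its energy stays bounded. This remains true if the collision leaves weak self-similar debris, of arbitrary roughness, strictly inside its future light cone. For deficit angle $\pi$ the conclusion is false.

## 1. Introduction

If a space-time is to describe a physical process, the fields on it ought to be determined by their initial values. For metrics of class $C^{2-}$ this is secured by global hyperbolicity. Many useful models are rougher, and for these Clarke (1998) proposed testing the evolution directly, by means of the problem

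$$\square\phi=f,\qquad \phi_{|S}=\phi_0,\qquad n^a\phi_{,a|S}=\phi_1. \tag{1}$$

We call a point *$\square$-regular* if it has a neighbourhood on which the weak form of (1) has exactly one $H^1$ solution for each $(\phi_0,\phi_1)\in H^1(S)\times L^2(S)$.

Clarke's sufficient conditions exclude the metric of a thin string with deficit angle $2\pi(1-A)$,

$$ds^2=-dt^2+dz^2+dr^2+A^2r^2d\theta^2. \tag{2}$$

Wilson (2000) obtained a unique $H^1$ solution on (2) for $H^2$ data obeying further conditions at the axis, and Vickers and Wilson (2000) solved the problem in a Colombeau algebra. Sanchez Sanchez and Vickers (2016) admitted all finite energy data. They also allowed time-dependent strings, provided that the shift vanishes and the spatial metric is $C^1$ in time with values in $L^\infty$. Hintz (2024) has given a general theory for disjoint time-like curves of cone points, and the static theory goes back to Cheeger and Taylor (1982).

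In all of this work the singularities stay apart. Moving strings, however, generically cross, and a crossing may create further strings ('t Hooft, 2008; van de Meent, 2010). The usual energy argument then breaks down, because it needs a time-like vector field tangent to the strings. If they cross at $t=0$, such a field must change by a fixed amount over a distance of order $|t|$, so the coefficient in Gronwall's lemma is not integrable. Indeed a ray scattered back and forth between approaching strings is blue-shifted without bound.

In this paper we prove that the crossing is nevertheless $\square$-regular when the deficit angles are small. We know of no earlier result of this kind. We use a vector field which is not tangent to the strings, and control the resulting errors by multipliers of the type introduced by Morawetz (1968). Estimates of that type for the non-zero angular modes on a cone were given by Blair, Ford and Marzuola (2013). We treat the remaining mode by radial averaging, an elementary relative of the conjugation operators of Planchon, Stalker and Tahvildar-Zadeh (2003). Energy bounds in the analogous problem with moving potentials were obtained by Chen (2016).

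### A remark on notation

Points of $\mathbb R^4$ are written $X=(t,x,y,z)$, and $X$ also denotes the dilation field $X^a\partial_a$. The origin is $O$, the Minkowski metric is $\eta$, and $I^+$, $J^+$ are the open and closed future light cones of $O$. We put $R=|X|$ and $\rho=|(x,y,z)|$, all moduli being Euclidean. The symbols $\nabla$, $\square$, $\operatorname{div}$ and the dot product refer to the space-time metric unless marked with $\eta$.

We write
$$|D\phi|=\min_{\lambda\in\mathbb R}\,|d\phi-\lambda\,\eta(X,\cdot)|.$$
Thus $R|D\phi|$ measures the derivatives of $\phi$ along the six Lorentz generators, and $|Y\phi|\le|Y||D\phi|$ whenever $\eta(Y,X)=0$. Constants implied by $\lesssim$ and $O(\cdot)$ in the estimates depend only on the planes $\Lambda_j$, the aperture $\kappa$ and the cone $\mathcal C$ introduced below.

## 2. The initial value problem

Let $\Lambda_1,\dots,\Lambda_N$ be time-like 2-planes, any two of which meet only at $O$. For each plane take Lorentz coordinates $(p^0,p^1,q^1,q^2)$ in which it is $q=0$. Let $(r,\theta)$ be polar coordinates for $q$, and put $\ell=|p|$. Fix $\kappa>0$ so that the closures of the cones $\mathcal N_j=\{r<\kappa\ell\}$ meet only at $O$. Outside these cones we put $r=R$.

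We consider metrics $g$ satisfying the following conditions.

1. The components $g_{ab}$ are homogeneous of degree zero, and $g_{ab}X^b=\eta_{ab}X^b$.
2. In $\mathcal N_j$ we have $g=-(dp^0)^2+(dp^1)^2+dr^2+A_j^2r^2d\theta^2$, with $|A_j-1|\le\delta$.
3. Off the strings $g$ is smooth. Outside the cones $r<\kappa\ell/2$ we have $|\partial^\alpha(g-\eta)|\le\delta R^{-|\alpha|}$ for $|\alpha|\le3$.

Decreasing $\kappa$ only multiplies $\delta$ by a constant. The first condition gives $\nabla_aX^b=\delta_a^b$. Hence, for smooth functions $h$ and $\psi$ homogeneous of degrees one and zero,
$$\nabla^2h(X,\cdot)=0,\qquad |\nabla\psi\cdot\nabla\phi|\lesssim|\partial\psi||D\phi|.$$

To allow for the debris of the collision, fix a closed cone $\mathcal C\subset I^+\cup\{O\}$. We shall also consider any measurable metric $\tilde g$ which satisfies the first condition, equals $g$ outside $\mathcal C$, and obeys $|\tilde g-\eta|\le\delta$ in $\mathcal C$. No derivatives of $\tilde g$ are assumed to exist in $\mathcal C$.

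### Two moving strings

Let $0<v<1$ and $y'=y\cos\gamma+z\sin\gamma$, with $\sin\gamma\ne0$. The planes
$$\Lambda_1=\{x=vt,\ y=0\},\qquad \Lambda_2=\{x=-vt,\ y'=0\}$$
bound the half-hyperplanes $\Pi_1=\{x\le vt,\ y=0\}$ and $\Pi_2=\{x\ge-vt,\ y'=0\}$. These meet only in $I^+\cup\{O\}$.

Choose the angle about $\Lambda_j$ so that $\Pi_j$ is $\theta=\pi$. Let $\beta(\theta)$ be smooth and periodic, with $\beta'=-1$ except near $\pi$. Let $\chi(r/\ell)$ be a cut-off with small support, equal to one near $\Lambda_j$. Put
$$\alpha_j=d\theta+d\bigl((1-\chi)\beta\bigr),\qquad k_j=r^2\bigl[(d\theta-(1-A_j)\alpha_j)^2-d\theta^2\bigr].$$
Since $\alpha_j$ is closed, $\eta+k_j$ is flat off $\Lambda_j$. It has the form (2) near $\Lambda_j$, and $k_j$ is supported in a thin conical neighbourhood of $\Pi_j$.

Now let $g=\eta+\psi_1k_1+\psi_2k_2$, where $\psi_j$ is homogeneous of degree zero and cuts $k_j$ off in a thin cone about the other string. The three conditions hold with $\delta=O(\max|1-A_j|)$. Outside $J^+$ this metric is the exact solution of Einstein's equations describing two straight strings, with any prescribed speed and angle.

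### The foliation and the results

It is convenient to use slices which are orthogonal to the strings. Near $\Lambda_j$ write $t=t_j(p)+n_j\cdot q$, and put
$$\tau=t-\sum_j\beta_j(r/\ell)\,n_j\cdot q.$$
Here $\beta_j$ takes values in $[0,1]$, equals one near zero, has small support, and varies so slowly on a logarithmic scale that $|\lambda\beta_j'(\lambda)|$ is small. Up to a small error, $d\tau$ is a convex combination of $dt$ and $dt_j$, so it is uniformly time-like. After decreasing $\kappa$ we have $\tau=t_j(p)$ throughout $\mathcal N_j$. The level sets $S_\tau$ are uniformly Lipschitz graphs over $\mathbb R^3$.

Fix $c>1$ such that $d\tau$ is still time-like for $-c^2dt^2+dx^2+dy^2+dz^2$. We call the light cones of this metric *wide*; for small $\delta$ they contain those of $g$ and $\tilde g$. Put
$$\zeta=ct+\rho,\qquad U=\{\tau>s,\ \zeta<L\},\qquad L>0.$$
This region is bounded, and it contains $O$ if $s<0$. A solution of (1) in $U$ is a function $\phi\in H^1(U)$, with trace $\phi_0$ on $S_s$, such that

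$$\int_U\nabla\phi\cdot\nabla\omega\,dV=-\int_Uf\omega\,dV+\int_{S_s}\phi_1\omega\,dS\qquad\forall\omega\in C_0^\infty(\{\zeta<L\}). \tag{3}$$

We define

$$E(\tau)=\int_{S_\tau}|\partial\phi|^2d^3x,\qquad M=\int\Bigl(\frac{|D\phi|^2}{R}+\frac{\phi^2}{rR^2}\Bigr)d^4X, \tag{4}$$

where the second integral is over the interval of $\tau$ under consideration. We shall prove that there are $\delta_0>0$ and $C$, depending only on the planes, $\kappa$ and $\mathcal C$, for which the following statements hold whenever $\delta\le\delta_0$.

**(A)** *For the metric $g$, let $s\in\mathbb R$, $(\phi_0,\phi_1)\in H^1(S_s)\times L^2(S_s)$ and $f\in L^1_{\rm loc}(\mathbb R;L^2)$. Then (1) has a solution on $\mathbb R^4$ whose Cauchy data vary continuously with $\tau$ in $H^1\times L^2$. On every interval containing $s$,*

$$\bigl(\sup E+M\bigr)^{1/2}\le C\Bigl(E(s)^{1/2}+\int\|f\|_{L^2(S_\tau)}\,d\tau\Bigr). \tag{5}$$

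*Its restriction to $U$ is the only solution in $H^1(U)$.*

**(B)** *For the metric $\tilde g$, let $s\le0$. For all such Cauchy data and all $f\in L^2(U)$ there is exactly one solution in $H^1(U)$. If $f=0$, the solution extends to all $\tau>s$, and $E(\tau)\le CE(s)$ for almost every such $\tau$.*

### Regular solutions

Call a solution of $\square\phi=0$ *regular* if it is smooth off the strings and all the derivatives $\partial_p^\alpha\phi$ lie in $H^1$ near each point of a string other than $O$.

Near any point other than $O$, the metric $g$ is either smooth or of the static form (2). In the static case the spectral theorem gives a retarded solution operator, which has finite propagation speed and commutes with $\partial_p$. If all $p$-derivatives of the source are in $L^2$, then all those of the solution are in $H^1$. If the source is also smooth off the string, then so is the solution, by ellipticity in $q$.

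We may patch these local solutions over successive short intervals of $\tau$, using a partition of unity on the source and cut-offs depending on $\tau$. It follows that smooth data, compactly supported off the strings, have a regular development for as long as their wide domain of influence avoids $O$. Such data are dense in $H^1\times L^2$, since a line in $\mathbb R^3$ has zero capacity.

In $\mathcal N_j$ write $\phi=\bar\phi+\tilde\phi$, where $\bar\phi$ is the mean over $\theta$. Both parts solve the wave equation. For a regular solution, the equation shows that every power of the Laplacian of the transverse cone maps $\phi$ into $H^1$, smoothly in $p$. Separation of variables therefore gives a differentiable expansion in the functions $r^{|n|/A+2k}e^{in\theta}$, with $n\in\mathbb Z$ and $k\ge0$ (see Cheeger and Taylor, 1982). Taking $\delta<1/4$, we have locally uniformly

$$\bar\phi\ \text{ smooth in }(p,q),\qquad |\tilde\phi|+r|\partial\tilde\phi|=O(r^{3/4}). \tag{6}$$

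## 3. The energy inequality

Let $\phi$ be a regular solution for $g$ on a slab $\tau_1\le\tau\le\tau_2$ lying on one side of $S_0$. Suppose that its support is compact and does not contain $O$. Writing $E_*=\sup E$, we shall show that

$$E_*+M\lesssim E(\tau)\qquad\text{for every }\tau\in[\tau_1,\tau_2]. \tag{7}$$

By reversing time if necessary, we may assume that $\tau_1\ge0$.

Stokes' theorem will always be applied with the tubes $r<\epsilon$ removed. By (6), each current below has flux $O(\epsilon^{1/2})$ through their walls, so only the slices contribute in the limit. On the slices we use Hardy's inequality $\int_{S_\tau}\phi^2/\rho^2\lesssim E(\tau)$ without further comment.

### The angular mean

We work in one of the cones $\mathcal N_j$, where $\ell$ is comparable to $R$. Each disc $p=\text{const}$ lies in a single slice. On such a disc define
$$H_k\psi(r)=r^{-k}\int_0^r\lambda^{k-1}\psi(\lambda)\,d\lambda.$$
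By Hardy's inequality, $H_k$ is bounded on $L^2((0,a),r^ndr)$, uniformly in $a$, when $2k>n+1$. Put

$$m=4H_4\bar\phi,\qquad W=\bar\phi-m,\qquad V=m-2H_2\bar\phi. \tag{8}$$

Integration by parts gives $W=rH_5\bar\phi_{,r}$ and $W+V=rH_3\bar\phi_{,r}$. We also have

$$m_{,r}=\frac{4W}{r},\qquad V_{,r}=\frac{2(W-V)}{r},\qquad \square W=-\square m=\frac{8(W-V)}{r^2}. \tag{9}$$

The first two relations follow by differentiation. For the last, let $\square_p$ be the wave operator in the variables $p$. From $\square_p\bar\phi=-r^{-1}(r\bar\phi_{,r})_{,r}$ we obtain
$$\square_pm=-\frac{4\bar\phi_{,r}}{r}+\frac{8(W+V)}{r^2}.$$
We then add $r^{-1}(rm_{,r})_{,r}=4W_{,r}/r$ and use $\bar\phi_{,r}=W_{,r}+4W/r$.

The operators $H_k$ commute with $\partial_p$. Their boundedness for $n=1$, together with Poincaré's inequality in $\theta$, therefore gives

$$\int_{S_\tau\cap\mathcal N_j}\Bigl(|\partial\tilde\phi|^2+|\partial W|^2+|\partial m|^2+\frac{\tilde\phi^2+W^2+V^2}{r^2}\Bigr)\lesssim E(\tau). \tag{10}$$

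We also need to control $Dm$. For a function $\psi$ independent of $\theta$, the quantity $\ell|D\psi|$ is comparable to $\sum_{i=0}^2|G_i\psi|$, where
$$G_i=r\frac{\partial}{\partial p^i}-p_i\frac{\partial}{\partial r}\quad(i=0,1),\qquad G_2=p^0\frac{\partial}{\partial p^1}+p^1\frac{\partial}{\partial p^0},$$
and the index of $p_i$ is lowered with $\eta$. These fields are orthogonal to $X$ and commute with the angular mean. Hence $|D\bar\phi|^2$ is bounded by a multiple of the mean of $|D\phi|^2$. Moreover
$$G_2m=4H_4G_2\bar\phi,\qquad G_im=4H_3G_i\bar\phi+\frac{4p_iV}{r}\quad(i=0,1).$$
The second formula comes from substituting $r\partial_i\bar\phi=G_i\bar\phi+p_i\bar\phi_{,r}$ in the integral defining $m$. Using the boundedness of $H_k$ for $n=0$ and $n=2$, we conclude that

$$\int_{\mathcal N_j}\Bigl(\frac{r\,(|Dm|^2+|DW|^2)}{\ell^2}+\frac{W^2+V^2}{r\ell^2}\Bigr)\lesssim M. \tag{11}$$

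### The estimate near a string

Given functions $h$ and $b$, the current
$$J[\psi]=(\nabla h\cdot\nabla\psi+b\psi)\nabla\psi-\tfrac12(\nabla\psi\cdot\nabla\psi)\nabla h-\tfrac12\psi^2\nabla b$$
satisfies

$$\operatorname{div}J=\nabla^2h(\nabla\psi,\nabla\psi)+(b-\tfrac12\square h)\nabla\psi\cdot\nabla\psi-\tfrac12\psi^2\square b+(\nabla h\cdot\nabla\psi+b\psi)\square\psi. \tag{12}$$

From now on $\chi(r/\ell)$ is a cut-off which equals one for $r\le\kappa\ell/2$ and vanishes near $r=\kappa\ell$. Take $h=r\chi$ and $b=\frac12\square h$. By (10), the fluxes of $J[\tilde\phi]$ and $J[W]$ through the slices are $O(E_*)$.

For $r\le\kappa\ell/2$ we have
$$\operatorname{div}J[\tilde\phi]=\frac{\phi_{,\theta}^2}{A^2r^3}-\frac{\tilde\phi^2}{4r^3}.$$
After integration in $\theta$ this dominates a multiple of $\phi_{,\theta}^2/r^3$. In the rest of $\mathcal N_j$ the divergence is $O(|D\tilde\phi|^2/\ell+\tilde\phi^2/\ell^3)$, whose integral is $O(M)$.

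For $W$ we use (9) and the relation $\nabla h\cdot\nabla W=\chi W_{,r}+r\nabla\chi\cdot\nabla W$. The last term is $O(|DW|)$, because $\chi$ has degree zero. Hence $\operatorname{div}J[W]=\chi\mathcal R+\mathcal R'$, where
$$\mathcal R=-\frac{W^2}{4r^3}+\frac{8(W-V)}{r^2}\Bigl(W_{,r}+\frac W{2r}\Bigr).$$
The remainder $\mathcal R'$ is supported in $r\ge\kappa\ell/2$ and is $O(|DW|^2/\ell+(W^2+V^2)/\ell^3)$. Its integral is $O(M)$ by (11).

The formula for $V_{,r}$ in (9) gives the identity

$$\mathcal R=\frac{\frac{95}4W^2-56WV+35V^2}{r^3}+\frac1r\frac{\partial}{\partial r}\Bigl(\frac{4W^2-8WV+7V^2}{r}\Bigr). \tag{13}$$

The first quadratic form is positive definite, since $56^2<95\cdot35$. The second term, multiplied by $\chi$, has integral $O(M)$ after an integration by parts. Combining the two currents, we obtain

$$B:=\sum_j\int_{\mathcal N_j}\frac{\phi_{,\theta}^2+W^2+V^2}{r^3}\lesssim E_*+M. \tag{14}$$

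By Poincaré's inequality, $B$ also controls $\int\tilde\phi^2/r^3$.

### Comparison with Minkowski space

Now let $h$ be a fixed function, smooth on $\mathbb R^4\setminus\{O\}$ and homogeneous of degree one. Its gradient need not be tangent to the strings. Let $\mathcal F_h(\tau)$ be the flux through $S_\tau$ of $J[\phi]$, formed with the metric $\eta$ and with $b=\frac12\square_\eta h$. We claim that

$$\int\Bigl(\nabla_\eta^2h(\nabla_\eta\phi,\nabla_\eta\phi)-\tfrac14\phi^2\square_\eta^2h\Bigr)=\mathcal F_h(\tau_2)-\mathcal F_h(\tau_1)+O\bigl(\delta(E_*+M+B)\bigr). \tag{15}$$

In $\mathcal N_j$ we have $\square=\square_\eta+\varepsilon r^{-2}\partial_\theta^2$, where $\varepsilon=A_j^{-2}-1=O(\delta)$. Expand $h=h(p,0)+a(p)\cdot q+O(r^2)$, noting that $a$ has degree zero. Put
$$w=-\frac{\varepsilon\chi\,a\cdot q}{2r^2}$$
in each $\mathcal N_j$, and $w=0$ elsewhere. Taking $b=\frac12\square h-w$ in (12) gives

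$$\operatorname{div}J[\phi]=\nabla^2h(\nabla\phi,\nabla\phi)-\tfrac12\phi^2\square b-w\,\nabla\phi\cdot\nabla\phi. \tag{16}$$

We treat the three terms in turn. The volume element differs from that of $\eta$ by a factor $1+O(\delta)$, which is constant in each $\mathcal N_j$.

For the first term, the Hessians of $h$ with respect to $g$ and $\eta$ both annihilate $X$. Their difference is $(A_j^2-1)rh_{,r}\,d\theta^2$ in $\mathcal N_j$, and is $O(\delta/R)$ elsewhere. The first term therefore differs from its Minkowski value by $O(\delta|D\phi|^2/R)$, with an additional $O(\delta\phi_{,\theta}^2/r^3)$ in $\mathcal N_j$.

For the second term, observe that when $r\le\kappa\ell/2$,
$$b-\tfrac12\square_\eta h=\tfrac12\varepsilon r^{-2}\partial_\theta^2(h-a\cdot q).$$
This is $\varepsilon$ times a function of degree $-1$ which has zero angular mean and is smooth in $(p,r,\theta)$ up to $r=0$. In this region $\square b-\frac12\square_\eta^2h$ consequently has zero mean and is $O(\delta r^{-2}\ell^{-1})$. Its product with $\bar\phi^2$ integrates to zero. Its product with $2\bar\phi\tilde\phi+\tilde\phi^2$ is bounded by a multiple of
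$$\delta\Bigl(\frac{\bar\phi^2}{r\ell^2}+\frac{\tilde\phi^2}{r^3}\Bigr).$$
Elsewhere $\square b-\frac12\square^2_\eta h=O(\delta R^{-3})$. The total error from the first two terms is thus $O(\delta(M+B))$. The flux of $J[\phi]$ differs from $\mathcal F_h$ by $O(\delta E_*)$, since near a string only the $p$-derivatives of $b$ enter it.

The third term contains all the derivatives of $\phi$, with a weight of order $1/r$. To remove it we use the current
$$P=w\bigl(\tilde\phi\nabla\tilde\phi+\nabla(W\tilde\phi)+2\tilde\phi\nabla m\bigr)-\bigl(\tfrac12\tilde\phi^2+W\tilde\phi\bigr)\nabla w.$$
Its flux through a slice is $O(\delta E_*)$ by (10). Since $\square\tilde\phi=0$ and $\square W=-\square m$,

$$\operatorname{div}P=w\bigl(\nabla\phi\cdot\nabla\phi-\nabla\bar\phi\cdot\nabla\bar\phi\bigr)+w\tilde\phi\,\square m+2\tilde\phi\,\nabla w\cdot\nabla m-\bigl(\tfrac12\tilde\phi^2+W\tilde\phi\bigr)\square w. \tag{17}$$

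The integral of $w\nabla\bar\phi\cdot\nabla\bar\phi$ vanishes, because $w$ has zero mean. The function $rw$ has degree zero and its $(p,r)$-derivatives are $O(\delta/\ell)$, while $m$ is independent of $\theta$. Using (9), we find
$$|\nabla w\cdot\nabla m|\lesssim\delta\Bigl(\frac{|W|}{r^3}+\frac{|Dm|}{r\ell}\Bigr).$$
Also $|\square w|\lesssim\delta r^{-3}$. The last three terms of (17) are therefore bounded by a multiple of
$$\delta\Bigl(\frac{\tilde\phi^2+W^2+V^2}{r^3}+\frac{r|Dm|^2}{\ell^2}\Bigr),$$
whose integral is $O(\delta(M+B))$ by (11). Applying Stokes' theorem to $J[\phi]+P$ now proves (15).

### Closing the inequality

For a future unit time-like vector $e$, let
$$h_e=\bigl(\eta(X,X)+\eta(e,X)^2\bigr)^{1/2}$$
be the distance from the line $\mathbb Re$ in its rest frame. The Hessian of $h_e$ is non-negative, and off this line its kernel is spanned by $e$ and $X$. In the rest frame $-\square_\eta^2h_e=8\pi\delta^3(x,y,z)$.

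Let $\mathcal K=\{\rho\le|t|/2\}$. Choose a smooth function $\mu\ge0$ of compact support on the unit hyperboloid, positive on the part lying in $\mathcal K$, and put
$$h=\int h_e\,\mu(e)\,de.$$
This function is smooth away from $O$: inside the light cone it is given by a convolution with $\mu$, and elsewhere the integrand is smooth. Its Hessian is non-negative and has kernel exactly $\mathbb RX$. Finally, $-\square_\eta^2h=8\pi\mu(e)|\lambda|^{-3}$ at $X=\lambda e$, and it vanishes at non-time-like points. By homogeneity and compactness, (15) gives

$$\int\frac{|D\phi|^2}{R}+\int_{\mathcal K}\frac{\phi^2}{R^3}\lesssim E_*+\delta(M+B). \tag{18}$$

To recover the whole of $M$, consider the fields
$$Y_1=-\psi\,\frac{\rho\,\partial_t+t\,\partial_\rho}{\rho^2(t+\rho)},\qquad Y_2=\frac{\chi}{\ell^2}\Bigl(\partial_r-\frac r{\ell^2}\sum_{i=0}^1p_i\frac{\partial}{\partial p^i}\Bigr).$$
Here $\psi$ has degree zero, vanishes near $\rho=0$ and equals one outside $\mathcal K$. On $\tau\ge0$ we have $t+\rho\gtrsim R$, because $\tau<0$ on the past light cone of $O$ and inside it. Both fields are thus $O(R^{-2})$, and both are orthogonal to $X$. Their divergences are
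$$\operatorname{div}_\eta Y_1=\frac1{\rho^2(t+\rho)}\ \text{ outside }\mathcal K,\qquad \operatorname{div}_\eta Y_2=\frac{\chi}{r\ell^2}+O(R^{-3}),$$
and $\operatorname{div}_\eta Y_1=O(R^{-3})$ in $\mathcal K$.

Apply Stokes' theorem to $\phi^2Y_1$, and then to $\phi^2Y_2$ for each string, using $|\phi\,Y_i\phi|\lesssim|\phi||D\phi|R^{-2}$ and the Cauchy–Schwarz inequality. The first application bounds $\int\phi^2/R^3$, and the second $\int\phi^2/(rR^2)$, by a multiple of $E_*$ plus the left side of (18). Hence
$$M\lesssim E_*+\delta(M+B).$$
All these quantities are finite by (6). Together with (14), this gives $M+B\lesssim E_*$ for small $\delta$.

Finally take $h=t$ in (15), between any two slices of the slab. The left side vanishes, and $\mathcal F_t$ is, up to a fixed sign, comparable to $E$. Thus $E_*\lesssim E(\tau)+\delta E_*$, and (7) follows for small $\delta$.

## 4. Existence and uniqueness

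### The metric $g$

Fix $s<0$; the case $s>0$ is symmetrical. Let $\mathcal S$ be the space of regular solutions on $s\le\tau\le0$ whose support is compact and avoids $O$. By (7), and an integration in time for the $L^2$ norm, the $H^1\times L^2$ norms of their data on any two of these slices are equivalent. Their data on $S_0$ are dense, by Section 2. We must show that their data on $S_s$ are also dense.

Let $\phi$ be a regular solution on $s\le\tau<0$, with smooth data compactly supported off the strings. For $s<s'<0$, choose a cut-off $\chi'$ on $S_{s'}$ which equals one near the wide past cone of $O$ and on its interior. We may arrange that it is supported where $\rho\lesssim|s'|$ and has gradient $O(|s'|^{-1})$.

There is a solution $\phi'\in\mathcal S$ whose data on $S_{s'}$ lie within $|s'|$, in $H^1\times L^2$, of $1-\chi'$ times those of $\phi$. By Hardy's inequality and (7), the data of $\phi-\phi'$ on $S_s$ remain bounded as $s'\to0$.

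Let $\omega$ be any other solution of the same kind as $\phi$. The integral
$$\int_{S_\tau}\bigl((\phi-\phi')\,n^a\omega_{,a}-\omega\,n^a(\phi-\phi')_{,a}\bigr)\,dS$$
does not depend on $\tau$. On $S_{s'}$ it is $O(|s'|)$, because Hardy's inequality bounds the $L^2$ norms of $\phi$ and $\omega$ on the support of $\chi'$ by a multiple of $|s'|$. Hence the data of $\phi'$ on $S_s$ converge weakly to those of $\phi$. The weak and strong closures of a subspace coincide, so density follows.

Completing $\mathcal S$, we obtain an isomorphism between the spaces of data on $S_s$ and $S_0$. The corresponding solutions are continuous in $\tau$, obey (7), and propagate within the wide cones. Solutions on the two sides of $S_0$ with the same data there join to form a weak solution. Duhamel's formula and Minkowski's inequality then supply the source term and (5).

For uniqueness, let $\phi\in H^1(U)$ solve (3) with zero data and source, and take $G\in C_0^\infty(U)$. Let $\omega$ be the solution of $\square\omega=G$, just constructed, which vanishes in the far future. Its support in $\tau\ge s$ is a compact subset of $\zeta<L$, so by density it may be used in (3). Since $\phi$ vanishes on $S_s$, it may in turn be used as a test function for $\omega$. Therefore

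$$0=\int_U\nabla\phi\cdot\nabla\omega\,dV=-\int_UG\phi\,dV, \tag{19}$$

and $\phi=0$. This proves (A).

### The metric $\tilde g$

All metric operations now refer to $\tilde g$. The only symmetry available in $\mathcal C$ is dilation, and we first construct a positive conserved current from it.

The function $(-\det g)^{1/2}$ is smooth away from $O$, being constant near each string. It equals $1+O(\delta)$ and has gradient $O(\delta/R)$. Put
$$\Gamma=\Bigl(\frac{\det g}{\det\tilde g}\Bigr)^{1/2},\qquad Z=\Gamma\,\nabla_\eta\log R+kX,$$
where $k=(1-\Gamma)/\eta(X,X)$ in $\mathcal C$ and $k=0$ elsewhere. Then $Z\cdot X=1$. Since $k$ has degree $-2$, we have, as distributions,
$$\operatorname{div}Z=\Gamma\operatorname{div}_g(\nabla_\eta\log R)+2k.$$
No derivative of $\tilde g$ appears here. It follows that in $J^+$
$$\nu:=\operatorname{div}Z-Z\cdot Z=R^{-2}\Bigl(2-\frac{3\eta(X,X)}{R^2}+O(\delta)\Bigr)\ge R^{-2}.$$

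Suppose that $\psi$ and $X\psi$ are locally in $H^1$ and that $\square\psi=F\in L^2_{\rm loc}$. Put $\xi=\nabla\psi+\psi Z$ and
$$I=(\xi\cdot X)\,\xi-\tfrac12(\xi\cdot\xi+\nu\psi^2)X.$$
Expanding gives
$$I^a=(X\psi+\psi)\nabla^a\psi-\tfrac12(\nabla\psi\cdot\nabla\psi)X^a+\tfrac12\nabla_b\bigl(\psi^2(X^bZ^a-X^aZ^b)\bigr).$$
The last term is understood as the divergence of an antisymmetric density, and so is conserved. Homogeneity of $\tilde g$ gives $\operatorname{div}\bigl(\frac12(\nabla\psi\cdot\nabla\psi)X\bigr)=\nabla\psi\cdot\nabla(X\psi+\psi)$. Testing the wave equation against multiples of $X\psi+\psi$ therefore yields

$$\operatorname{div}I=(X\psi+\psi)F. \tag{20}$$

In $I^+$ put $\sigma^2=-\eta(X,X)$ and $u=\sigma^2/t$. The first condition of Section 2 gives $\nabla u\cdot\nabla u=\sigma^4t^{-4}\tilde g^{tt}<0$, so $u$ is a time function.

Now $I$ is the contraction with $X$ of a stress tensor obeying the dominant energy condition. Moreover, $X$ remains future causal after we subtract a sufficiently small multiple of $u\,\partial_t$. Writing $\mathcal E=|\partial\psi|^2+\psi^2/R^2$, we therefore have in $I^+$

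$$-I(\tau)\gtrsim u\,\mathcal E,\qquad -I(\zeta)\gtrsim u\,\mathcal E,\qquad -I(u)\ge0. \tag{21}$$

The last form is positive definite. On any fixed closed cone in $I^+\cup\{O\}$ it is bounded below by a multiple of $R\mathcal E$.

When $F=0$, the hypothesis on $X\psi$ can be arranged by averaging $\psi$ over dilations close to the identity. We do this tacitly in the following uniqueness argument.

Let $\psi\in H^1(U)$ be a solution with zero data and source. Take $G\in C_0^\infty(U\setminus J^+)$, and let $\omega$ be the solution for the metric $g$ used in (19). Apply (20), with $\tilde g=g$, to $\omega$ in $I^+$. Its flux through the surfaces $u=\text{const}$ is constant, and vanishes for large $u$. By (21), $\omega=0$ in $I^+$. Hence $\omega$ is also a solution for $\tilde g$, and (19) shows that $\psi$ is supported in $J^+$.

By (20), the flux of $-I$ for $\psi$ through $\zeta=\lambda$ is now independent of $\lambda\in(0,L)$. It is bounded by a multiple of $\lambda\int_{\zeta=\lambda}\mathcal E$. Since $\mathcal E$ is integrable near $O$, by Hardy's inequality in four dimensions, this constant must be zero. Then (21) gives $\psi=0$, which proves uniqueness.

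For existence, choose a closed cone $\mathcal C'\subset I^+\cup\{O\}$ which contains a conical neighbourhood of $\mathcal C$. We first solve $\square\psi=F$ for $F$ supported in $\mathcal C'$. Suppose to begin with that the support of $F$ is compact and avoids $O$, and that all the derivatives $X^nF$ are in $L^2$.

In $I^+$ we have $\tilde g=-d\sigma^2+\sigma^2\tilde h$, where $\tilde h$ is a measurable metric on the unit hyperboloid, independent of $\sigma$ and comparable to the hyperbolic metric. The equation becomes
$$\bigl((\sigma\partial_\sigma)^2-\Delta_{\tilde h}-1\bigr)(\sigma\psi)=-\sigma^3F.$$
This is static in $\log\sigma$. The spectral theorem gives a retarded solution, of compact support on each hyperboloid, with $\psi$ and $X\psi$ locally in $H^1$.

Let $\vartheta(u)$ be a decreasing cut-off which equals one for small $u$ and vanishes on the support of $F$. The flux of $-\vartheta I$ through the hyperboloids is non-negative, non-increasing and initially zero. Thus $\psi$ vanishes for small $u$, and it extends by zero to a solution on $\mathbb R^4$.

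Applying Stokes' theorem to $-I/u$ and using (21), we find for almost every $\tau$ that
$$\int_{S_\tau}\mathcal E+\int_{\mathcal C'}\frac{\mathcal E}{R}\lesssim\int_{\mathcal C'}|F|\,\mathcal E^{1/2},$$
the space-time integrals being taken up to $S_\tau$. The Cauchy–Schwarz inequality gives

$$\int_{S_\tau}\mathcal E\lesssim\int RF^2. \tag{22}$$

By approximation, a solution supported in $J^+$ and obeying (22) exists for every $F$ supported in $\mathcal C'$ for which the right side is finite.

Finally, extend $f$ by zero and let $\phi$ be the solution for $g$ given by (A). Choose a smooth function $\Theta$ of degree zero which vanishes near $\mathcal C$, equals one outside $\mathcal C'$, and is independent of $q$ near each string. Then $\square_g\Theta=O(R^{-2})$. Put
$$F=(1-\Theta)f-2\nabla\Theta\cdot\nabla\phi-\phi\,\square_g\Theta.$$
This is supported in $\mathcal C'$. Since $|\nabla\Theta\cdot\nabla\phi|\lesssim|D\phi|/R$, it satisfies
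$$\int RF^2\lesssim M+\int Rf^2.$$
With $\psi$ as in (22), the function $\Theta\phi+\psi$ solves the problem for $\tilde g$. The discontinuity of $\Theta$ at $O$ is harmless, because $\Theta\phi\in H^1$ by Hardy's inequality and a point has zero capacity. The energy bound follows from (5) and (22). This proves (B).

## 5. Conclusion

We have proved that a crossing of straight strings is $\square$-regular provided that

1. no two of the world-sheets have a direction in common;
2. the metric has the self-similar form of Section 2, with $\delta$ sufficiently small;
3. any rough debris stays in a closed cone strictly inside the future light cone of the crossing.

No condition is placed on the data beyond $H^1\times L^2$, and the energy bound does not deteriorate near the crossing. For two strings the result applies at every speed and non-zero angle. Outside $J^+$ the space-time is then an exact solution, and the field there does not depend on the debris.

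Some restriction on the deficit angles is necessary, although none is needed for an isolated string. Give both strings in the example of Section 2 the deficit angle $\pi$, by removing the half-spaces behind them. For $t<0$ there remains the slab $|x|\le v|t|$, with each face folded about its string, and this slab closes up at $t=0$. Put
$$t=-\sigma\cosh\lambda,\qquad x=\sigma\sinh\lambda,\qquad \lambda_0=\tanh^{-1}v,\qquad k=\pi/2\lambda_0.$$
The function
$$\phi=\cos(k\log\sigma)\cos k(\lambda+\lambda_0)$$
solves the wave equation, has zero normal derivative on both faces, and is independent of $y$ and $z$. It is therefore a solution on the folded space-time. Cutting off its data at $t=-1$, where $y^2+z^2$ is large, gives data of finite energy and leaves the solution unchanged near $O$. There $\int|\partial\phi|^2$ diverges like $\int d\sigma/\sigma$, so no $H^1$ solution reaches the crossing.

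Our threshold $\delta_0$ depends on the speeds and angles of the strings, and we have not determined its best value. The argument does not cover the collision of parallel strings. Nor does it cover the interior of $J^+$ when debris travels along the light cone, as the kinks formed in a reconnection do.
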